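# A short proof of the Pau–Perälä theorem on Toeplitz type operators between Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pau and Perälä characterized the positive measures $\mu$ on the unit ball for which the Toeplitz type operator $Q_\mu$ maps $H^p$ into $H^q$, $1<p,q<\infty$. We give a direct proof. The hard implication needs only the Vitali covering lemma, the Hardy–Littlewood maximal theorem and the orthogonality of random signs, and one argument covers all exponents. We also give short proofs of their compactness and Schatten class criteria.

## 1. Introduction

Let $\mathbb B$ be the unit ball of $\mathbb C^n$ and $\mathbb S$ its boundary, with normalized measures $v$ and $\sigma$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb S)$ and of the Hardy space $H^p$. Put
$$d(z,w)=|1-\langle z,w\rangle|,\qquad \delta(z)=1-|z|^2,$$
$$T(\xi,t)=\{z\in\mathbb B:d(z,\xi)<t\},\qquad \Gamma_\gamma(\xi)=\{z\in\mathbb B:d(z,\xi)<\tfrac\gamma2\delta(z)\},$$
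where $\xi\in\mathbb S$, $t>0$ and $\gamma>1$. For a positive Borel measure $\mu$ on $\mathbb B$, finite on compact sets, define
$$Q_\mu f(z)=\int_{\mathbb B}\frac{f(w)\,d\mu(w)}{(1-\langle z,w\rangle)^n},\qquad 
\widetilde\mu(\zeta)=\int_{\Gamma_\gamma(\zeta)}\frac{d\mu}{\delta^n},\qquad 
\|\mu\|_{CM_s}=\sup_{\xi,t}\frac{\mu(T(\xi,t))}{t^{ns}}.$$
Boundedness of $Q_\mu$ includes the existence of $Q_\mu1$, so it forces $\mu$ to be finite. Constants in $\lesssim$ and $\asymp$ never depend on $\mu$.

**Theorem 1** (Pau–Perälä [PP]). *Let $1<p,q<\infty$ and $s=1+\frac1p-\frac1q$.*

*(a) If $p\le q$, then $Q_\mu:H^p\to H^q$ is bounded if and only if $\|\mu\|_{CM_s}<\infty$, and $\|Q_\mu\|\asymp\|\mu\|_{CM_s}$. It is compact if and only if, in addition, $\sup_\xi t^{-ns}\mu(T(\xi,t))\to0$ as $t\to0$.*

*(b) If $q<p$ and $r=pq/(p-q)$, then $Q_\mu:H^p\to H^q$ is bounded if and only if it is compact, if and only if $\widetilde\mu\in L^r(\mathbb S)$. Moreover, $\|Q_\mu\|\asymp\|\widetilde\mu\|_r$ for $\gamma>2$, and $\|Q_\mu\|\asymp\|\widetilde\mu\|_r+\mu(\mathbb B)$ for $1<\gamma\le2$.*

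The term $\mu(\mathbb B)$ does not appear in [PP], but it cannot be dropped when $\gamma\le 2$: a point mass at the origin then has $\widetilde\mu=0$.

### Previous work

Luecking [L1] studied $Q_\mu$ on $H^2$ of the disc, and the case $p=q=2$ in the ball is noted in [P]. The only proof of the full theorem that I know is that of [PP].

Its hard part is the necessity in (b), which is split into the cases $q=2$, $q>2$ and $q<2$. The argument uses:

- an area function characterization of $H^q$ by fractional derivatives;
- the inequalities of Khinchine and Kahane;
- a synthesis theorem and a duality theorem for tent spaces of sequences;
- a stopping time comparison of an area function with a discrete Carleson maximal function.

Later work on neighbouring problems [MPPW, LP, C] uses factorization of tent spaces, but still relies on Khinchine–Kahane and on tent space duality. One could also interpolate between $Q_\mu$ and its adjoint and then quote Luecking's embedding theorem [L2, P]. That leaves the difficulty inside the quoted theorem.

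### What is new

The contribution is the proof, which uses none of these tools and no Carleson embedding theorem. We majorize an arbitrary function $F\ge0$ on the ball by averages of products $f\bar g$ of holomorphic functions. The functions $f$ and $g$ are sums of peak functions attached to disjoint caps in the level sets of the maximal function of $F$. These caps overlap so little that the triangle inequality controls $f$ and $g$ for every choice of signs, so no square function is needed. Luecking's embedding theorem follows from the same construction.

Sections 2–4 prove Theorem 1. Section 5, which is not needed for Theorem 1, proves the Schatten class theorem of [PP].

The individual devices are classical. Covering level sets goes back to the proofs of the Carleson embedding theorem [Ho, D] and to [CMS]. The use of random signs in such problems is Luecking's [L2]. Splitting coefficients into two powers is in the spirit of [CV]. Lemma 3 is a standard duality argument; compare [B].

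### Standard facts

A *cap* is a set $B(\xi,t)=\{\zeta\in\mathbb S:d(\zeta,\xi)<t\}$, with centre $\xi\in\mathbb S$ and radius $t$. For $h$ on $\mathbb S$ and $F$ on $\mathbb B$, put
$$Mh(\zeta)=\sup_{\text{caps }B\ni\zeta}\frac1{\sigma(B)}\int_B|h|\,d\sigma,\qquad F^*(\zeta)=\sup_{\Gamma_8(\zeta)}|F|.$$
Both functions are lower semicontinuous. We use the following textbook facts.

**(F1)** $\sqrt d$ satisfies the triangle inequality on $\overline{\mathbb B}$, and $\sigma(B(\xi,t))\asymp\min(t,1)^n$ [R, §5.1].

**(F2)** (Vitali) A family of caps of bounded radii has a countable disjoint subfamily such that each cap of the family, of radius $t$, meets a selected cap of radius at least $t/4$. This is [He, Theorem 1.2] for the metric $\sqrt d$.

**(F3)** $\|Mh\|_a\lesssim\|h\|_a$ for $1<a<\infty$ [R, §5.2].

**(F4)** $\|f^*\|_a\lesssim\|f\|_a$ for $f\in H^a$, $0<a<\infty$ [R, Theorem 5.6.5].

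**(F5)** The Cauchy integral $Cu(z)=\int_{\mathbb S}u(\zeta)(1-\langle z,\zeta\rangle)^{-n}d\sigma(\zeta)$ is a bounded projection of $L^a(\mathbb S)$ onto $H^a$ for $1<a<\infty$ [R, §§5.6, 6.3].

Fact (F4) and the boundedness in (F5) enter Theorem 1 only in the easy direction.

## 2. Two lemmas

For $z\in\mathbb B$ choose $\xi_z\in\mathbb S$ with $z=|z|\xi_z$, and let $B_z=B(\xi_z,\delta(z))$. Since $d(z,\xi_z)=1-|z|\le\delta(z)$, fact (F1) gives $z\in\Gamma_8(\zeta)$ for all $\zeta\in B_z$. Hence
$$|F(z)|\le F^*(\zeta)\qquad(\zeta\in B_z).\tag{1}$$

**Lemma 2.** *Let $F:\mathbb B\to[0,\infty)$ and $y>0$. Among the caps $B_z$ with $F(z)>y$ there are countably many disjoint ones, $B(\xi_i,t_i)$, such that*
$$\bigcup_iB(\xi_i,t_i)\subset\{F^*>y\},\qquad \{F>y\}\subset\bigcup_iT(\xi_i,25t_i).$$

*Proof.* Select the caps by (F2). The first inclusion follows from (1). If $F(z)>y$, then $B_z$ meets some $B(\xi_i,t_i)$ with $\delta(z)\le4t_i$. Therefore $\sqrt{d(z,\xi_i)}<2\sqrt{\delta(z)}+\sqrt{t_i}\le5\sqrt{t_i}$. ∎

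To a cap $B=B(\xi,t)$ attach the peak function
$$\phi_B(z)=\Big(\frac{t}{t+1-\langle z,\xi\rangle}\Big)^{n+1}.$$
Since $\operatorname{Re}(1-\langle z,\xi\rangle)\ge0$ on $\overline{\mathbb B}$, it is holomorphic near $\overline{\mathbb B}$, and
$$|\phi_B|\le\min\Big(1,\frac t{d(\cdot,\xi)}\Big)^{n+1}\text{ on }\overline{\mathbb B},\qquad |\phi_B|\ge26^{-n-1}\text{ on }T(\xi,25t).\tag{2}$$

**Lemma 3.** *For $1<a<\infty$, caps $B_j$ and numbers $c_j\ge0$,*
$$\Big\|\sum_jc_j|\phi_{B_j}|\Big\|_a\lesssim\Big\|\sum_jc_j1_{B_j}\Big\|_a .$$

*Proof.* Let $u\ge0$ with $\|u\|_{a'}\le1$, where $a'$ is the conjugate exponent. For $B=B(\xi,t)$, (2) and (F1) give
$$\int_{\mathbb S}|\phi_B|u\,d\sigma\lesssim\sum_{i\ge0}2^{-i(n+1)}\int_{B(\xi,2^it)}u\,d\sigma\lesssim\sigma(B)\inf_BMu\le\int_BMu\,d\sigma .$$
Thus $\int(\sum c_j|\phi_{B_j}|)u\,d\sigma\lesssim\int(\sum c_j1_{B_j})Mu\,d\sigma$. Apply Hölder's inequality and (F3), and take the supremum over $u$. ∎

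## 3. The main step

Define $m$ by
$$\frac1m=\frac1p+\frac1{q'}=s.$$
Let $N_m(\mu)\in[0,\infty]$ be the supremum of $\int F\,d\mu$ over all Borel functions $F:\mathbb B\to[0,\infty)$ with $\|F^*\|_m\le1$.

**Proposition 4.** *For all $1<p,q<\infty$, the operator $Q_\mu:H^p\to H^q$ is bounded if and only if $N_m(\mu)<\infty$, and $\|Q_\mu\|\asymp N_m(\mu)$.*

*Proof.* For $f\in L^1(\mu)$, $u\in L^1(\mathbb S)$ and $0<\rho<1$, Fubini's theorem gives
$$\int_{\mathbb S}Q_\mu f(\rho\zeta)\,\overline{u(\zeta)}\,d\sigma(\zeta)=\int_{\mathbb B}f(w)\,\overline{Cu(\rho w)}\,d\mu(w).\tag{3}$$

*Sufficiency.* Suppose $N_m(\mu)<\infty$. For $f\in H^p$ and $g\in H^{q'}$, Hölder's inequality and (F4) give
$$\int|fg|\,d\mu\le N_m(\mu)\|f^*g^*\|_m\lesssim N_m(\mu)\|f\|_p\|g\|_{q'}.$$
Taking $g=1$ shows that $f\in L^1(\mu)$. Taking $g(w)=Cu(\rho w)$ and using (F5), we bound the modulus of (3) by a constant times $N_m(\mu)\|f\|_p\|u\|_{q'}$. The supremum over $u$ and $\rho$ gives $\|Q_\mu\|\lesssim N_m(\mu)$.

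*Necessity.* Suppose $Q_\mu$ is bounded. If $f,g$ are holomorphic near $\overline{\mathbb B}$, take $u=g$ in (3) and let $\rho\to1$. This gives
$$\int f\bar g\,d\mu=\int_{\mathbb S}(Q_\mu f)\,\bar g\,d\sigma,\qquad\text{so}\qquad\Big|\int f\bar g\,d\mu\Big|\le\|Q_\mu f\|_q\|g\|_{q'}.\tag{4}$$

Let $F\ge0$ with $\|F^*\|_m\le1$. Apply Lemma 2 at every level $y=2^k$, $k\in\mathbb Z$. List all the resulting pairs (level, cap) as $(y_j,B_j)$, and write $\phi_j=\phi_{B_j}$. If $2^k<F(z)\le2^{k+1}$, then Lemma 2 and (2) provide an index $j$ with $y_j=2^k$ and $|\phi_j(z)|\gtrsim1$. Hence
$$F\lesssim\sum_jy_j|\phi_j|^2\quad\text{on }\mathbb B.\tag{5}$$
The caps of level $2^k$ are disjoint and lie in $\{F^*>2^k\}$. So for $1<a<\infty$,
$$\sum_jy_j^{m/a}1_{B_j}\le\sum_{k:\,2^k<F^*}2^{km/a}\lesssim(F^*)^{m/a},$$
and Lemma 3 yields
$$\Big\|\sum_jy_j^{m/a}|\phi_j|\Big\|_a\lesssim1.\tag{6}$$

For a finite $J$ and signs $\varepsilon_j=\pm1$, put
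$$f=\sum_{j\le J}\varepsilon_j\,y_j^{m/p}\phi_j,\qquad g=\sum_{j\le J}\varepsilon_j\,y_j^{m/q'}\phi_j .$$
By (6), $\|f\|_p\lesssim1$ and $\|g\|_{q'}\lesssim1$ for every choice of signs. Since $m/p+m/q'=1$, the average of $f\bar g$ over all choices of signs is $\sum_{j\le J}y_j|\phi_j|^2$. So (4) gives
$$\int\sum_{j\le J}y_j|\phi_j|^2\,d\mu\lesssim\|Q_\mu\|.$$
Let $J\to\infty$ and use (5) to get $\int F\,d\mu\lesssim\|Q_\mu\|$. ∎

## 4. Proof of Theorem 1

### Boundedness for $q<p$

Here $m=r'>1$. For $0\le h\in L^m(\mathbb S)$ put
$$I(z)=\{\zeta\in\mathbb S:z\in\Gamma_\gamma(\zeta)\},\qquad Ah(z)=\delta(z)^{-n}\int_{I(z)}h\,d\sigma .$$
By Fubini's theorem,
$$\int_{\mathbb S}h\,\widetilde\mu\,d\sigma=\int_{\mathbb B}Ah\,d\mu.\tag{7}$$
If $z\in\Gamma_8(\eta)$, then $I(z)\subset B(\eta,(\gamma+8)\delta(z))$ by (F1). Hence $(Ah)^*\lesssim Mh$. By (F3), the right side of (7) is $\lesssim N_m(\mu)\|h\|_m$, so $\|\widetilde\mu\|_r\lesssim N_m(\mu)$. Taking $F=1$ also gives $\mu(\mathbb B)\le N_m(\mu)$.

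Conversely, fix $\rho_0\in[0,1)$ with $1/(1+\rho_0)<\gamma/2$, taking $\rho_0=0$ if $\gamma>2$. Since $d(z,\xi_z)=\delta(z)/(1+|z|)$, fact (F1) provides $c\in(0,1)$ such that $B(\xi_z,c\delta(z))\subset I(z)$ whenever $|z|\ge\rho_0$.

Let $F\ge0$ with $\|F^*\|_m\le1$. By (1), we have $F(z)\lesssim A(F^*)(z)$ for $|z|\ge\rho_0$, and $F(z)\lesssim1$ for $|z|<\rho_0$. Now (7) and Hölder's inequality give
$$N_m(\mu)\lesssim\|\widetilde\mu\|_r+\mu\{|z|<\rho_0\}.$$
With Proposition 4, this proves the boundedness criterion and the norm estimates in (b).

### Boundedness for $p\le q$

Here $s=1/m\ge1$. For $B=B(\xi,t)$, Lemma 3 gives $\|\phi_B\|_a\lesssim t^{n/a}$. If $Q_\mu$ is bounded, then (2) and (4) give
$$t^{-ns}\mu(T(\xi,t))\lesssim t^{-ns}\int|\phi_B|^2d\mu\lesssim\|Q_\mu(t^{-n/p}\phi_B)\|_q\lesssim\|Q_\mu\|.\tag{8}$$

Conversely, let $K=\|\mu\|_{CM_s}<\infty$. By Lemma 2, and since $s\ge1$,
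$$\mu\{F>y\}\lesssim K\sum_i\sigma(B(\xi_i,t_i))^s\le K\,\sigma\{F^*>y\}^s .$$
Therefore
$$\int F\,d\mu\lesssim K\sum_k2^k\sigma\{F^*>2^k\}^s\le K\Big(\sum_k2^{km}\sigma\{F^*>2^k\}\Big)^s\lesssim K\|F^*\|_m.\tag{9}$$
Thus $N_m(\mu)\lesssim K$, and Proposition 4 applies.

### Compactness

Let $\mu_\rho$ be the restriction of $\mu$ to $\{|z|\le\rho\}$. We have
$$\|Q_{\mu_\rho}f\|_\infty\le(1-\rho)^{-n}\mu_\rho(\mathbb B)\sup_{|z|\le\rho}|f(z)|,$$
so $Q_{\mu_\rho}$ is compact by Montel's theorem. Hence $Q_\mu$ is compact whenever $\|Q_{\mu-\mu_\rho}\|\to0$ as $\rho\to1$.

In (b), this follows from the norm estimate and dominated convergence.

In (a), assume the vanishing condition and apply the proof of (9) to $F1_{\{|z|>\rho\}}$. Only caps of radius less than $1-\rho^2$ occur. So
$$N_m(\mu-\mu_\rho)\lesssim\sup\{t^{-ns}\mu(T(\xi,t)):\xi\in\mathbb S,\ t\le25(1-\rho^2)\}\longrightarrow0.$$
Conversely, take any sequence of caps $B$ with radii $t\to0$. The functions $t^{-n/p}\phi_B$ are bounded in the reflexive space $H^p$ and tend to zero pointwise by (2), so they tend to zero weakly. If $Q_\mu$ is compact, (8) gives the vanishing condition. This completes the proof of Theorem 1. ∎

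**Remark (Luecking's embedding theorem).** Suppose $0<b<a<\infty$ and $\int|f|^bd\mu\le K\|f\|_a^b$ on $H^a$. Run the construction of Section 3 with $m=a/b$. Choose an integer $L>1/a$ and put $f=\sum_{j\le J}\varepsilon_jy_j^{1/b}\phi_j^L$.

Then $|f|\le(\sum y_j^{m/(aL)}|\phi_j|)^L$, so $\|f\|_a\lesssim1$ by (6). Flipping one sign shows that the average of $|f(z)|^b$ is at least $\frac12\max_{j\le J}y_j|\phi_j(z)|^{Lb}$. Letting $J\to\infty$ gives $N_m(\mu)\lesssim K$, and hence $\|\widetilde\mu\|_{a/(a-b)}\lesssim K$ as above. This is the hard half of Luecking's theorem.

## 5. Schatten classes

Let $d\tau=\delta^{-n-1}dv$, and let $D(a,R)$ denote a ball in the Bergman metric. Fix an $R$-lattice $\{a_k\}$. We use only that the sets $D_k=D(a_k,R)$ cover $\mathbb B$ and that the sets $D(a_k,2R)$ have bounded overlap. Put
$$b_k=\frac{\mu(D_k)}{\delta(a_k)^n},\qquad S_\alpha\mu(w)=\delta(w)^{n+\alpha}\int_{\mathbb B}\frac{d\mu(z)}{d(z,w)^{2n+\alpha}}.$$

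**Theorem 5** (Pau–Perälä [PP]; see [L1] for the disc). *Let $0<p<\infty$ and $\alpha>\max(0,n/p-n)$. The following quantities, finite or not, are comparable:*
$$X=\|Q_\mu\|^p_{\mathcal S_p(H^2)},\qquad Y=\int_{\mathbb B}(S_\alpha\mu)^p\,d\tau,\qquad Z=\sum_kb_k^p .$$

Two steps differ from [PP]. For $p\le1$, one application of Cauchy–Schwarz replaces the sparse sublattices and off-diagonal estimates. For $p>1$, a weak type estimate of Hardy–Littlewood kind replaces separate computations for $p\le2$ and $p>2$. The other steps are standard.

We use three more textbook facts [Z, Theorem 1.12, Lemmas 2.20 and 2.24, and (2.20)].

**(F6)** $\tau(D(a,R))$ is independent of $a$. For $z\in D(a,2R)$ and $w\in\mathbb B$, we have $\delta(z)\asymp\delta(a)$ and $d(z,w)\asymp d(a,w)$.

**(F7)** $|f(z)|^2\lesssim\int_{D(z,R)}|f|^2d\tau$ for holomorphic $f$.

**(F8)** For $c>0$ and $\kappa>n$, both $\int_{\mathbb S}d(\cdot,w)^{-n-c}d\sigma$ and $\int_{\mathbb B}\delta^\kappa d(\cdot,w)^{-\kappa-c}d\tau$ are $\lesssim\delta(w)^{-c}$.

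*Proof.* **Step 1: set-up.** Put $\beta_k=S_\alpha\mu(a_k)$. By (F6), $S_\alpha\mu\asymp\beta_k\gtrsim b_k$ on $D_k$. Hence
$$Z\lesssim\sum_k\beta_k^p\asymp Y.\tag{10}$$

Until Step 4, assume that $\mu\ne0$ has compact support, so that $0<Z<\infty$. Then $Q_\mu$ is compact, and $\langle Q_\mu f,g\rangle=\int f\bar g\,d\mu$ on $H^2$ by (4) and density. Let $\lambda_j>0$ be its nonzero eigenvalues, with orthonormal eigenfunctions $e_j$. Then $X=\sum\lambda_j^p$ and $\int|e_j|^2d\mu=\lambda_j$. Define
$$\psi_w(z)=\frac{\delta(w)^{(n+\alpha)/2}}{(1-\langle z,w\rangle)^{n+\alpha/2}},\qquad \pi_j(w)=|\langle\psi_w,e_j\rangle|^2 .$$
We claim that
$$S_\alpha\mu=\sum_j\lambda_j\pi_j,\qquad\sum_j\pi_j\lesssim1,\qquad\int\pi_j\,d\tau\asymp1.\tag{11}$$
The first relation is $S_\alpha\mu(w)=\langle Q_\mu\psi_w,\psi_w\rangle$. The second follows from Bessel's inequality and (F8).

For the third, let $f=\sum f_l$ be the homogeneous expansion of $f\in H^2$. Comparing the binomial series of $\psi_w$ with that of the Cauchy kernel gives
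$$\langle f,\psi_w\rangle=\delta(w)^{(n+\alpha)/2}\sum_l\omega_lf_l(w),\qquad \omega_l=\frac{(n+\alpha/2)_l}{(n)_l}\asymp(l+1)^{\alpha/2},$$
where $(x)_l$ is the rising factorial. In polar coordinates,
$$\int|\langle f,\psi_w\rangle|^2d\tau(w)=n\sum_l\omega_l^2\|f_l\|_2^2\int_0^1x^{l+n-1}(1-x)^{\alpha-1}dx\asymp\|f\|_2^2 .$$
This proves (11).

**Step 2: $p\le1$.** By Hölder's inequality and (11),
$$\sum_j\lambda_j^\theta\pi_j\lesssim(S_\alpha\mu)^\theta\qquad(0\le\theta\le1).\tag{12}$$
Integrating with $\theta=p$ gives $X\lesssim Y$. Next, (F6) and the subadditivity of $x^p$ give
$$S_\alpha\mu(w)^p\lesssim\sum_kb_k^p\,\frac{\delta(a_k)^{np}\,\delta(w)^{(n+\alpha)p}}{d(w,a_k)^{(2n+\alpha)p}}.$$
Since $(n+\alpha)p>n$, fact (F8) yields $Y\lesssim Z$.

It remains to prove $Z\lesssim X$. Functions in $\ker Q_\mu$ vanish on the support of $\mu$. So for $z$ in that support,
$$\delta(z)^{-n/2}=\psi_z(z)=\sum_j\langle\psi_z,e_j\rangle e_j(z).$$
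Cauchy–Schwarz and (12) with $\theta=1-p$ give
$$\delta(z)^{-n}\lesssim S_\alpha\mu(z)^{1-p}\sum_j\lambda_j^{p-1}|e_j(z)|^2 .$$
Divide by $S_\alpha\mu(z)^{1-p}>0$ and integrate against $\mu$. By (F6) and bounded overlap, we obtain $\sum_kb_k\beta_k^{p-1}\lesssim X$. Hölder's inequality, (10) and $Y\lesssim Z$ now give
$$Z\le\Big(\sum_kb_k\beta_k^{p-1}\Big)^p\Big(\sum_k\beta_k^p\Big)^{1-p}\lesssim X^pZ^{1-p}.$$
Thus $Z\lesssim X$.

**Step 3: $p>1$.** Hölder's inequality and (11) give $(S_\alpha\mu)^p\lesssim\sum\lambda_j^p\pi_j$, so $Y\lesssim X$. By (10), it remains to prove $X\lesssim Z$.

For a bounded sequence $c=(c_j)$, put
$$Uc(z)=\delta(z)^n\sum_jc_j|e_j(z)|^2 .$$
Bessel's inequality for the Cauchy kernel gives $\sum|e_j|^2\le\delta^{-n}$, so $|Uc|\le\|c\|_{\ell^\infty}$.

For $c\in\ell^1$, let $G=\sum|c_j|(e_j^*)^2$. Then $\|G\|_1\lesssim\|c\|_{\ell^1}$ by (F4), and $|Uc(\rho\zeta)|\le(1-\rho^2)^nG(\zeta)$. Polar coordinates with $x=1-\rho^2$ give
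$$\tau\{|Uc|>y\}\le\int_{\mathbb S}\int_{(y/G(\zeta))^{1/n}}^\infty\frac{n\,dx}{x^{n+1}}\,d\sigma(\zeta)=\frac{\|G\|_1}y .$$
So $U$ is of weak type $(1,1)$ and of type $(\infty,\infty)$. By the Marcinkiewicz interpolation theorem, $\|Uc\|_{L^{p'}(\tau)}\lesssim\|c\|_{\ell^{p'}}$.

Take $c_j=\lambda_j^{p-1}$ for $j\le J$ and $c_j=0$ otherwise. By (F6), (F7) and Hölder's inequality, $\sup_{D_k}(Uc)^{p'}\lesssim\int_{D(a_k,2R)}(Uc)^{p'}d\tau$. Hence
$$\sum_{j\le J}\lambda_j^p=\int Uc\,\frac{d\mu}{\delta^n}\lesssim\sum_kb_k\sup_{D_k}Uc\lesssim Z^{1/p}\|Uc\|_{L^{p'}(\tau)}\lesssim Z^{1/p}\Big(\sum_{j\le J}\lambda_j^p\Big)^{1/p'}.$$
Divide by the last factor and let $J\to\infty$ to get $X\lesssim Z$.

**Step 4: general $\mu$.** Monotone convergence along $\mu_\rho$ gives $Y\asymp Z$.

If $X<\infty$, then $0\le Q_{\mu_\rho}\le Q_\mu$ by (4). The min–max principle gives $Z(\mu_\rho)\lesssim X(\mu_\rho)\le X$, so $Z\lesssim X$.

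If $Z<\infty$, then for $\rho<\rho'<1$,
$$\|Q_{\mu_{\rho'}}-Q_{\mu_\rho}\|^p_{\mathcal S_p}\lesssim Z(\mu-\mu_\rho)\longrightarrow0\qquad(\rho\to1).$$
So $Q_{\mu_\rho}$ converges in $\mathcal S_p$ to an operator $Q$ with $\|Q\|^p_{\mathcal S_p}\lesssim Z$. By monotone convergence, $\int|f|^2d\mu=\langle Qf,f\rangle<\infty$ for $f\in H^2$. Thus $\mu$ is finite and $H^2\subset L^1(\mu)$. Consequently $Q_{\mu_\rho}f\to Q_\mu f$ pointwise, so $Q=Q_\mu$ and $X\lesssim Z$. ∎
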